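\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\0}{\mathbf 0}
\newcommand{\z}{\mathbf z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bN}{\mathbf N}
\newcommand{\bI}{\mathbf I}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Deformation Formulas from Families of Characteristic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hepler's deformation formulas, which relate the L\^e numbers of a parameterized hypersurface to those of a nearby fiber in an unfolding with isolated instability. The main step is a dimension count: a continuous family of characteristic cycles stays continuous when one takes nearby cycles along a coordinate with an isolated critical point. This one lemma replaces the analysis of relative polar varieties and L\^e cycles of slices. The normalization is not required to be a rational homology manifold.
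\end{abstract}

\maketitle

\section{Milnor's Formula as a Conservation Law}\label{sec:intro}

Let $V(f_0)\subseteq\C^2$ be a reduced curve germ with $r$ branches, and perturb its parameterization until the only singularities left are $\delta$ nodes. Milnor's formula (Theorem 10.5 of \cite{Mil}) can be arranged to read
\begin{equation}\label{eq:milnor}
\mu_\0(f_0)-\delta=\delta-(r-1).
\end{equation}
The left side is the loss in total Milnor number along the curve. The right side is the gain in the total of ``number of branches minus one''. Brian Hepler and David Massey proved this formula with perverse sheaves in \cite{HM}, and Hepler \cite{Hep} extended it to parameterized hypersurfaces of every dimension. There, the Milnor number becomes Massey's \textbf{L\^e numbers} $\lambda^i_{f_0,\z}$ \cite{M95}, and the branch count becomes the \textbf{characteristic polar multiplicities} of a perverse sheaf. Our purpose is to give a simpler proof of Hepler's theorem.

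\medskip

We use coefficients in $\C$; Section~\ref{sec:app} explains why this covers $\Z$ and $\Q$. Write $\Psi_g=\psi_g[-1]$ and $\Phi_g=\phi_g[-1]$ for the shifted nearby and vanishing cycles. Let $f(t,\z)$ be an analytic function near the origin of $\C\times\C^n$, with $f(\0)=0$ and $\z=(z_1,\dots,z_n)$, and put
\[
X=V(f),\qquad f_a=f(a,\cdot),\qquad X_a=V(f_a),\qquad H_i=V(z_1,\dots,z_i)\subseteq\C^n,
\]
so that $H_0=\C^n$. We assume that $f_0$ is reduced and let $\pi_0:Y\to X_0$ be the normalization. The hypotheses are those of \cite{Hep}.

\begin{enumerate}
\item[(H1)] $X$ is the image of a \textbf{one-parameter unfolding} of $\pi_0$, that is, of a finite, generically one-to-one germ $\pi:(\D\times Y,\{0\}\times\pi_0^{-1}(\0))\to(X,\0)$ of the form $\pi(t,y)=(t,\pi_t(y))$, where $\D$ is a disk.
\item[(H2)] The \textbf{instability is isolated}: $\dim_\0\supp\Phi_t\C_X\le0$.
\item[(H3)] $\z$ is an \textbf{IPA-tuple} for $f_0$: $\dim_\0\supp\Phi_{z_{i+1}}\C_{X_0\cap H_i}\le0$ for $0\le i\le n-1$.
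\end{enumerate}
Here IPA stands for isolated polar activity; among the equivalent conditions that define it in \cite{Hep}, we have taken the one stated with vanishing cycles. Hepler also assumes that $Y$ is smooth or a $\Q$-homology manifold, which we will not need.

Let $\bI_a$ be the intersection cohomology complex of $X_a$. There are two short exact sequences of perverse sheaves, the second of which defines the \textbf{comparison complex} $\bN_a$:
\begin{gather}
0\to\C_{X_a}[n-1]\to\Psi_{f_a}\C[n]\to\Phi_{f_a}\C[n]\to0,\label{eq:ses1}\\
0\to\bN_a\to\C_{X_a}[n-1]\to\bI_a\to0.\label{eq:ses2}
\end{gather}
In Section~\ref{sec:main} we prove the following statement, which contains the main theorem (Theorem 5.1.2) of \cite{Hep}.

\begin{thm}[Theorem \ref{thm:main}]
Assume \textup{(H1)--(H3)}, and let $k=\dim H^0(\Phi_t\C_X[n])_\0$. For $0<|a|\ll\epsilon\ll1$, with sums over $p\in B_\epsilon\cap X_a\cap H_i$,
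\[
\lambda^i_{f_0,\z}(\0)-\sum_p\lambda^i_{f_a,\z}(p)
=\sum_p\lambda^i_{\bN_a,\z}(p)-\lambda^i_{\bN_0,\z}(\0)
=\begin{cases}k,&i=0,\\0,&1\le i\le n-2.\end{cases}
\]
\end{thm}

\textbf{Why should the loss equal the gain?} The multiplicities of $\Psi_{f_a}\C[n]$ and of $\bI_a$ are conserved, because their characteristic cycles move continuously with $a$. So any jump in $\Phi_{f_a}\C[n]$ or $\bN_a$ comes from the constant sheaf, which the two sequences share. By (H2), the constant sheaf jumps only by a skyscraper sheaf.

\medskip

The proof in \cite{Hep} computes on the total space $X$. It uses a lemma of Gaffney and Massey to extend the formula for the L\^e numbers of a hyperplane slice to IPA-tuples. It then identifies the polar curve term in that formula with a number of vanishing cycles, applies a second slicing formula to the comparison complex, and finally deforms L\^e cycles and characteristic polar cycles. We replace these steps by Lemma~\ref{lem:slice}, which gives both the continuity of the nearby cycles and the conservation of multiplicities. Beyond the basic theory of perverse sheaves and analytic cycles, we quote two classical theorems on characteristic cycles, and the sheaf-theoretic description of the L\^e numbers that is also used in \cite{Hep}. All three are stated in the next section.

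\section{Characteristic Cycles and Polar Multiplicities}\label{sec:cc}

Let $M$ be an open subset of $\C^m$, with coordinates $\z=(z_1,\dots,z_m)$. A perverse sheaf $\bP$ on $M$ has a \textbf{characteristic cycle}
\[
CC(\bP)=\sum_Z m_Z\,[T^*_ZM],\qquad m_Z>0,
\]
where each $Z$ is irreducible and $T^*_ZM$ is its closed conormal variety, of dimension $m$. This cycle is additive on short exact sequences and depends only on the stalk Euler characteristics of $\bP$. Its underlying set is the microsupport $SS(\bP)$. The functors $\Psi_g$ and $\Phi_g$ are exact on perverse sheaves. For these facts, see \cite{KS} and \cite{Dim}.

The next two theorems go back to Sabbah \cite{Sab} and Ginsburg \cite{Gin}; see also \cite{BMM}. We use them in the form of Theorems 3.3 and 3.2 of \cite{M04}. Put
\[
\Sigma_g(\bP)=\{p\in M\mid (p,d_pg)\in SS(\bP)\}.
\]

\begin{thm}[Index formula]\label{thm:index}
We have $\dim_p\supp\Phi_{g-g(p)}\bP\le0$ if and only if $\dim_p\Sigma_g(\bP)\le0$. In that case the stalk $(\Phi_{g-g(p)}\bP)_p$ lies in degree zero, and its dimension is the intersection number $(CC(\bP)\cdot\im dg)_{(p,d_pg)}$.
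\end{thm}

\begin{thm}[Specialization]\label{thm:spec}
Let $T^*_{g|Z}M$ be the closure of the set of covectors that annihilate the tangent spaces to the fibers of $g|_Z$ at its regular points. For every $c\in\C$,
\[
CC(\Psi_{g-c}\bP)=\Big(\sum_{g|_Z\ \mathrm{nonconstant}}m_Z\,[T^*_{g|Z}M]\Big)\cdot V(g-c).
\]
\end{thm}

When $g$ is the coordinate $z_1$, we regard $\Psi_{z_1-c}\bP$ as a sheaf on the hyperplane $V(z_1-c)$ and take its characteristic cycle there. Let $\rho:T^*M=M\times\C^m\to M\times\C^{m-1}$ forget the coefficient of $dz_1$. Both sides in Theorem~\ref{thm:spec} are then inverse images under $\rho$, and the theorem becomes
\begin{equation}\label{eq:spec}
CC(\Psi_{z_1-c}\bP)=R(\bP)\cdot V(z_1-c),\qquad
R(\bP):=\sum_{z_1|_Z\ \mathrm{nonconstant}}m_Z\,\big[\overline{\rho(T^*_ZM)}\big].
\end{equation}

\begin{defin}[Massey \cite{M94}, \cite{M04}]\label{def:mult}
The coordinates $\z$ are \textbf{isolating} for $\bP$ at $p$ if, for $0\le i\le m-1$, the perverse sheaf
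\[
\Phi_{z_{i+1}-p_{i+1}}\Psi_{z_i-p_i}\cdots\Psi_{z_1-p_1}\bP
\]
vanishes on a punctured neighborhood of $p$. The dimension of its stalk at $p$ is then the \textbf{characteristic polar multiplicity} $\lambda^i_{\bP,\z}(p)$.
\end{defin}

If $\z$ is isolating for $\Phi_g\C[m]$ at $p\in V(g)$, then the L\^e numbers of $g$ at $p$ exist, and
\begin{equation}\label{eq:le}
\lambda^i_{g,\z}(p)=\lambda^i_{\Phi_g\C[m],\z}(p)
\end{equation}
(Theorem 3.6 and Remark 3.7 of \cite{M06}). We use nothing else about L\^e numbers, so the reader may take \eqref{eq:le} as their definition.

\begin{rem}\label{rem:formal}
By exactness, the property of being isolating passes to subobjects, quotients and extensions, and each $\lambda^i$ is additive on short exact sequences. The property also passes from $\bP$ to any perverse $\bQ$ with $SS(\bQ)\subseteq SS(\bP)$. Indeed, by \eqref{eq:spec} this inclusion survives each application of $\Psi_{z_j-p_j}$, and Theorem~\ref{thm:index} applies at each stage.
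\end{rem}

\section{Continuous Families}\label{sec:families}

Let $A\subseteq\C^d$ and $M\subseteq\C^m$ be open neighborhoods of the origin.

\begin{defin}
A collection $(\bP_a)_{a\in A}$ of perverse sheaves on $M$ is a \textbf{continuous family} if there is an effective analytic cycle $C$ of pure dimension $d+m$ in $A\times T^*M$ that meets each slice $\{a\}\times T^*M$ properly, with intersection cycle $C_a=CC(\bP_a)$.
\end{defin}

The condition concerns only the cycles; no maps between the sheaves are required. Setting some of the parameters to zero preserves continuity. When $d=1$, the cycles $C_a$ for $a\ne0$ determine $C$, and hence $C_0$, because every component of $C$ is generically transverse to the slices.

\begin{exm}\label{exm:family}
By Theorem~\ref{thm:spec}, $c\mapsto\Psi_{g-c}\bP$ is a continuous family on $M$. If $M=\D\times M'$, then by \eqref{eq:spec}, $c\mapsto\Psi_{z_1-c}\bP$ is a continuous family on $M'$.
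\end{exm}

The following lemma lets us turn a coordinate into an additional parameter.

\begin{lem}[Slicing]\label{lem:slice}
Let $(\bP_a)$ be a continuous family with $\dim_\0\Sigma_{z_1}(\bP_0)\le0$. After replacing $M$ by a small polydisk $\D\times M'$ and then shrinking $A$, the following hold.
\begin{enumerate}
\item The sets $\Sigma_{z_1}(\bP_a)$ are finite, their points tend to $\0$ as $a\to0$, and $\sum_p\dim(\Phi_{z_1-p_1}\bP_a)_p$ is independent of $a$.
\item The family $(a,c)\mapsto\Psi_{z_1-c}\bP_a$ on $M'$ is continuous over $A\times\D$.
\end{enumerate}
\end{lem}

\begin{proof}
The analytic set $K=\{(a,p)\mid(a,p,dz_1)\in|C|\}$ has fibers $K_a=\Sigma_{z_1}(\bP_a)$. After shrinking, $K$ is finite over $A$ and $K_0\subseteq\{\0\}$. By Theorem~\ref{thm:index}, the sum in (1) is the degree of $C_a\cdot\im dz_1$, which is constant by conservation of number.

Over the complement of $K$, the cone $|C|$ meets $\ker\rho=\C\,dz_1$ only in the zero section, so $\rho$ is finite on $|C|$ there. Thus $\rho_*C$ is a cycle of pure dimension $d+m$ in the complement of $K\times\C^{m-1}$ in $A\times M\times\C^{m-1}$. Since
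\[
\dim(K\times\C^{m-1})\le d+m-1,
\]
its closure $C'$ is an analytic cycle, by the Remmert--Stein theorem \cite{Chi}.

We claim that $C'_a=R(\bP_a)$ for every $a$. Outside $K_a\times\C^{m-1}$, the projection formula gives $C'_a=\rho_*CC(\bP_a)$. This equals $R(\bP_a)$ there: if $z_1|_Z$ is constant then $Z\subseteq K_a$, and otherwise $\rho$ is generically one-to-one on $T^*_ZM$. Now $K_a\times\C^{m-1}$ has dimension at most $m-1$, whereas every component of $R(\bP_a)$, and of the fiber of $|C'|$ over $a$, has dimension at least $m$. No component can therefore lie in the omitted set. So the intersection defining $C'_a$ is proper, and the claim holds.

By \eqref{eq:spec}, $C'_a\cdot V(z_1-c)=CC(\Psi_{z_1-c}\bP_a)$. Hence $C'$, viewed in $(A\times\D)\times T^*M'$, is the cycle required in (2).
\end{proof}

\begin{cor}[Conservation]\label{cor:cons}
Let $(\bP_a)$ be a continuous family, and let $\z$ be isolating for $\bP_0$ at $\0$. Then $\z$ is isolating for $\bP_a$ at $p$ for all $(a,p)$ near the origin. Moreover, for $|a|\ll\epsilon\ll1$ and $0\le i\le m-1$,
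\[
\lambda^i_{\bP_0,\z}(\0)=\sum_{p\in B_\epsilon\cap V(z_1,\dots,z_i)}\lambda^i_{\bP_a,\z}(p).
\]
\end{cor}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. Part (1) of the lemma and Theorem~\ref{thm:index} give the isolation condition and the formula for $i=0$. For $i\ge1$, the $i$-th sheaf in Definition~\ref{def:mult} for $\bP_a$ is the $(i-1)$-st one for $\Psi_{z_1-p_1}\bP_a$ in the coordinates $(z_2,\dots,z_m)$. Apply the inductive hypothesis to the family in part (2), and take $c=0$ to obtain the formula.
\end{proof}

\section{Unfoldings and Nearby Cycles}\label{sec:unfold}

Our hypotheses concern constant sheaves, and we must transfer them to nearby cycles. The next lemma is known \cite{BMM}, \cite{M07}. We include a proof, which uses the device of twisting by local systems familiar from Beilinson's construction of nearby cycles \cite{Bei}.

\begin{lem}\label{lem:ss}
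Let $g$ be a nonconstant analytic function on a connected open set $M\subseteq\C^m$, and let $V=V(g)$. Then $SS(\Psi_g\C[m])\subseteq SS(\C_V[m-1])$.
\end{lem}

\begin{proof}
We may work on a small ball. There the endomorphism algebra of $\Psi_g\C[m]$ is finite-dimensional, so the monodromy $T$ satisfies a polynomial equation. Factoring the polynomial gives a finite filtration of $\Psi_g\C[m]$, each graded piece of which embeds in $\ker(T-\alpha)$ for some $\alpha\in\C^*$. It suffices to treat these kernels.

Let $j:M\setminus V\hookrightarrow M$. Pull back a rank one local system on $\C^*$ by $g$ and shift by $m$, obtaining $\bL$ such that $\Psi_g\bL$ is $\Psi_g\C[m]$ with monodromy $\alpha^{-1}T$. Both $j_!\bL$ and $Rj_*\bL$ are perverse, since $V$ is a hypersurface. Taking perverse cohomology in the standard triangles
\[
(Rj_*\bL)|_V[-1]\to\Psi_g\bL\xrightarrow{\alpha^{-1}T-1}\Psi_g\bL\xrightarrow{+1},
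\qquad
j_!\bL\to Rj_*\bL\to(Rj_*\bL)|_V\xrightarrow{+1}
\]
gives $\ker(T-\alpha)\cong{}^pH^{-1}\big((Rj_*\bL)|_V\big)\subseteq j_!\bL$.

The sheaf $j_!\bL$ has the same stalk Euler characteristics as $\C_M[m]\oplus\C_V[m-1]$, and hence the same characteristic cycle. So each component of $SS(\ker(T-\alpha))$ is either the zero section or a component of $SS(\C_V[m-1])$. The zero section cannot occur, because the kernel is supported on $V$.
\end{proof}

We now return to the notation of Section~\ref{sec:intro}.

\begin{prop}\label{prop:families}
Assume \textup{(H1)} and \textup{(H2)}. Near the origin, the families $a\mapsto\Psi_{f_a}\C[n]$ and $a\mapsto\bI_a$ are continuous.
\end{prop}

\begin{proof}
By (H2), Theorem~\ref{thm:index} and Lemma~\ref{lem:ss}, we have $\dim_\0\Sigma_t(\Psi_f\C[n+1])\le0$. Apply Lemma~\ref{lem:slice} to the continuous family $b\mapsto\Psi_{f-b}\C[n+1]$, with $t$ as the first coordinate. It shows that
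\[
\bP_{b,a}:=\Psi_{t-a}\Psi_{f-b}\C[n+1]
\]
is continuous in $(b,a)$.

Fix a small $a$, and work in a neighborhood of $X_a$ in which all critical points of $f_a$ lie on $X_a$. For $b\ne0$, the hypersurface $V(f-b)$ is smooth and transverse to $V(t-a)$ at the points of this neighborhood, so
\[
\bP_{b,a}\cong\C_{V(f_a-b)}[n-1]\cong\Psi_{f_a-b}\C[n].
\]
The two outer terms are continuous families in $b$, so their characteristic cycles also agree at $b=0$. Thus $CC(\Psi_{f_a}\C[n])=CC(\bP_{0,a})$, and the first family is continuous.

For the second, choose a finite representative $\pi:W\to X$, with $W$ open in $\D\times Y$. It is one-to-one over the complement of an analytic set of dimension at most $n-1$. For small $a\ne0$, this set meets $V(t-a)$ in dimension at most $n-2$. Hence $\pi_a:W_a\to X_a$ is, like $\pi_0$, finite, surjective and generically one-to-one. It follows that $\bI_a\cong\pi_{a*}\bI_{W_a}$, where $\bI_{W_a}$ is the intersection cohomology complex of $W_a$. Since $W$ is open in a product, $\bI_{W_a}\cong\Psi_{t-a}\bI_W$. Nearby cycles commute with finite direct images, so $\bI_a\cong\Psi_{t-a}\pi_*\bI_W$, and Example~\ref{exm:family} applies.
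\end{proof}

\section{The Deformation Formulas}\label{sec:main}

\subsection{Main Result}

\begin{thm}\label{thm:main}
Assume \textup{(H1)--(H3)}, and let $k=\dim H^0(\Phi_t\C_X[n])_\0$. For $0<|a|\ll\epsilon\ll1$, all the numbers below are defined and, with sums over $p\in B_\epsilon\cap X_a\cap H_i$,
\begin{equation}\label{eq:main}
\lambda^i_{f_0,\z}(\0)-\sum_p\lambda^i_{f_a,\z}(p)
=\sum_p\lambda^i_{\bN_a,\z}(p)-\lambda^i_{\bN_0,\z}(\0)
=\begin{cases}k,&i=0,\\0,&1\le i\le n-2.\end{cases}
\end{equation}
Consequently, Hepler's three formulas hold:
\begin{align*}
\lambda^0_{f_0,\z}(\0)&=-\lambda^0_{\bN_0,\z}(\0)+\sum_p\big(\lambda^0_{f_a,\z}(p)+\lambda^0_{\bN_a,\z}(p)\big),\\
\lambda^i_{f_0,\z}(\0)&=\sum_p\lambda^i_{f_a,\z}(p)\qquad(1\le i\le n-2),\\
\lambda^i_{f_0,\z}(\0)+\lambda^i_{\bN_0,\z}(\0)&=\sum_p\big(\lambda^i_{f_a,\z}(p)+\lambda^i_{\bN_a,\z}(p)\big)\qquad(0\le i\le n-2).
\end{align*}
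\end{thm}

\begin{proof}
By (H3) and induction on $i$, the natural map
\[
\C_{X_0\cap H_i}[n-1-i]\to\Psi_{z_i}\cdots\Psi_{z_1}\C_{X_0}[n-1]
\]
is an isomorphism on a punctured neighborhood of $\0$, where $\Phi_{z_{i+1}}$ kills both sides. So $\z$ is isolating at $\0$ for $\C_{X_0}[n-1]$. By Remark~\ref{rem:formal} and Lemma~\ref{lem:ss}, it is also isolating for $\bI_0$ and $\Psi_{f_0}\C[n]$.

For any family $\bP_t$ whose multiplicities are defined, consider the jump
\[
J^i(\bP_t)=\sum_{p\in B_\epsilon\cap H_i}\lambda^i_{\bP_a,\z}(p)-\lambda^i_{\bP_0,\z}(\0).
\]
By Proposition~\ref{prop:families} and Corollary~\ref{cor:cons}, the jumps of $\Psi_{f_t}\C[n]$ and $\bI_t$ are defined and equal to zero. By Remark~\ref{rem:formal}, the jumps of all terms in \eqref{eq:ses1} and \eqref{eq:ses2} are then defined, and
\begin{equation}\label{eq:jumps}
-J^i(\Phi_{f_t}\C[n])=J^i(\C_{X_t}[n-1])=J^i(\bN_t).
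\end{equation}

To evaluate the middle term, use the exact sequence
\[
0\to\C_{X_a}[n-1]\to\Psi_{t-a}\C_X[n]\to\Phi_{t-a}\C_X[n]\to0.
\]
By (H2) and Theorem~\ref{thm:index}, near the origin the quotient is zero for $a\ne0$, and is a skyscraper sheaf of rank $k$ at $\0$ for $a=0$. Its jump is therefore $-k$ for $i=0$ and zero for $i\ge1$. The family $a\mapsto\Psi_{t-a}\C_X[n]$ is continuous by Example~\ref{exm:family}, and $\z$ is isolating for its special member by Remark~\ref{rem:formal}, so its jumps vanish. Thus the common value in \eqref{eq:jumps} is $k$ for $i=0$ and zero for $i\ge1$. By \eqref{eq:le}, this is \eqref{eq:main}. The remaining formulas are rearrangements of \eqref{eq:main}.
\end{proof}

\begin{exm}
For plane curves, $\lambda^0_{f_a,\z}(p)$ is the Milnor number at $p$, and $\lambda^0_{\bN_a,\z}(p)$ is the number of branches at $p$ minus one. If the singularities of $X_a$ are $\delta$ nodes, then \eqref{eq:main} is exactly \eqref{eq:milnor}, and the common value $k=\delta-r+1$ is David Mond's image Milnor number \cite{Mon}. As in Milnor's formula, critical points of $f_a$ lying off $X_a$ are never counted.
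\end{exm}

\begin{exm}
Hypothesis (H2) appears in Theorem 5.1.2 of \cite{Hep}, though not in the announcement of that theorem in the introduction there. It cannot be omitted. Take $f=y^2-x^3-twx^2$ and $\z=(w,x,y)$, with parameterization $x=u^2-tw$, $y=u(u^2-tw)$. Then (H1) and (H3) hold. Since $X_0$ is the product of a cusp with the $w$-axis, $\lambda^0_{f_0,\z}(\0)=\lambda^0_{\bN_0,\z}(\0)=0$. For $a\ne0$, however, $X_a$ is a Whitney umbrella with $\lambda^0_{f_a,\z}(\0)=2$, so the formula for $i=0$ fails.
\end{exm}

\subsection{Related Arguments in the Literature}

\begin{rem}
Two ingredients of our proof come from the original one. The induction in the first paragraph of the proof of Theorem~\ref{thm:main} is Hepler's (Section 4 of \cite{Hep}). The use of base change along $\pi$ to exploit the product structure of an unfolding is from \cite{HM} and \cite{Hep}. Earlier deformation formulas for L\^e numbers, obtained by polar methods, are due to Massey and Dirk Siersma \cite{MS}.
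\end{rem}

\begin{rem}
Families of conormal cycles with equidimensional fibers are the subject of the theory of morphisms without blowing up in codimension zero, developed by Henry, Merle and Sabbah \cite{HMS}, \cite{Sab}; see Xia Liao \cite{Lia} for a recent treatment. Our continuous families are a version of this notion. The first half of the proof of Proposition~\ref{prop:families} says that $\Psi_t$ and $\Psi_f$ commute on the constant sheaf at the level of characteristic cycles. David Nadler \cite{Nad} gives a microlocal criterion for nearby cycles to commute at the level of sheaves. Because we need only cycles, a dimension count suffices.
\end{rem}

\section{Appendix: Coefficients}\label{sec:app}

Hepler works over $\Z$ when $Y$ is smooth, and over $\Q$ when $Y$ is a $\Q$-homology manifold. For either ring $\Lambda$, the comparison complex is the kernel of $\Lambda_{X_a}[n-1]\to\pi_{a*}\Lambda_{W_a}[n-1]$. Tensoring with $\C$ is exact and commutes with nearby cycles, vanishing cycles and $\pi_{a*}$. It therefore carries the hypotheses of \cite{Hep} to (H1)--(H3), carries this kernel to $\bN_a$, and preserves the ranks that define the multiplicities.

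Torsion does not affect whether these multiplicities are defined. The Morse modules of $\Z_{X_a}[n-1]$ are free, because complex links in a hypersurface are bouquets of spheres \cite{Le}. Hence so are those of any perverse subobject. The comparison complex thus has the same microsupport over $\Z$ as over $\C$. Theorems~\ref{thm:index} and~\ref{thm:spec} hold over $\Z$ in the form given in \cite{M04}, so the microsupport alone decides which coordinates are isolating, as in Remark~\ref{rem:formal}.

\end{document}
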